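\documentclass[reqno]{elsart}
\usepackage{amssymb,amsmath}

\newenvironment{defi}{\noindent {\bf Definition}}{}
\newenvironment{proof}{\emph{Proof:\quad}}{\qed\bigskip}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\begin{frontmatter}

\title{Compatible Triangulations \\ of Koch Chains and Their Relatives}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Any two planar point sets of equal size and equal hull size are conjectured to have compatible triangulations. We prove this when one set is arbitrary and the other has an unavoidable spanning cycle with no two consecutive joints. This class contains the double zig-zag chains, the Koch chains and $\Omega(3.41^n)$ other chains with $n$ edges.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Compatible triangulations describe piecewise linear homeomorphisms between two planar domains. They were introduced for map making~\cite{Saa87}, and they are the usual first step in morphing one shape into another. For polygons, and for point sets with a prescribed bijection, they need not exist unless extra vertices are added~\cite{ASS93,Saa87}. The situation seems to change once the bijection may be chosen.

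All point sets in this paper are planar and in general position. Triangulations of two sets $P$ and $S$ are \emph{compatible} if some bijection $P\to S$ carries the triangles of one to those of the other. Aichholzer, Aurenhammer, Hurtado and Krasser~\cite{AAHK03} proposed the following statement; see also Problem~38 in~\cite{TOPP}.

\begin{conj}\label{conj:main}
Let $P$ and $S$ have the same number of points and the same number of convex hull vertices. Every bijection between their hull vertices that respects the cyclic order extends to a bijection $P\to S$ under which $P$ and $S$ have compatible triangulations.
\end{conj}

Following Bui~\cite{Bui25}, we call $P$ \emph{universal} if the conjecture holds for $P$ and every $S$. In~\cite{AAHK03} universality is shown for sets with at most three interior points, for one special family, and, by computer, for sets with at most eight points. The conjecture becomes true if a linear number of interior points, or two exterior points, may be added~\cite{AAHK03,DDS06}. It fails if collinear points are allowed~\cite{Bar16}. The result closest to ours is Bui's theorem~\cite{Bui25} that generalized double circles are universal. These are convex polygons with a flat concave chain along every edge.

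We consider sets whose chains may bend in both directions, at any number of scales. A set $P$ is a \emph{closed chain} if it has a spanning cycle whose edges are \emph{unavoidable}, that is, crossed by no segment between points of $P$. The hull vertices divide the cycle into paths, which we call \emph{pockets}. Number the points of a pocket $0,1,\dots,N$. For $j\ge i+2$ the chord $ij$ runs either inside or outside the cycle, and we let its \emph{colour} $\chi(i,j)$ be \emph{inner} or \emph{outer} accordingly. A point $x$ with $0<x<N$ is \emph{flat} if
\[
\begin{array}{ll}
\chi(i,x)=\chi(i,x+1) &\quad\text{for all } 0\le i\le x-2, \text{ and}\\
\chi(x,j)=\chi(x-1,j) &\quad\text{for all } x+2\le j\le N.
\end{array}
\]
Otherwise $x$ is a \emph{joint}. Informally, a pocket is assembled from convex and concave arcs, and the joints are the points where two arcs meet.

\begin{thm}\label{thm:main}
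Every closed chain with no two consecutive joints is universal.
\end{thm}

There is no restriction on the size of the hull, on the number of joints or on the second set $S$. Generalized double circles have no joints at all. Table~\ref{tab:families} lists further examples, which were constructed in order to have many triangulations. Theorem~\ref{thm:main} does not settle Conjecture~\ref{conj:main} in full, and our proof does not cover closed chains with two consecutive joints.

\begin{table}[htb]
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & has joints & universal by\\
\hline
generalized double circle & no & \cite{Bui25}\\
double zig-zag chain \cite{AHHHKV07} & yes & Theorem~\ref{thm:main}\\
generalized double zig-zag chain \cite{DSST13} & yes & Theorem~\ref{thm:main}\\
Koch chain, twin Koch chain \cite{RW23} & yes & Theorem~\ref{thm:main}\\
\hline
\end{tabular}
\end{center}
\caption{Some universal families of closed chains.}\label{tab:families}
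\end{table}

The proof draws the cycle of $P$ on $S$ by cutting $S$ recursively with lines through its points, in the spirit of the classical embedding of outerplanar graphs~\cite{GMPP91}. The difficulty is that both sides of the cycle have to be triangulated correctly. We deal with it by letting each piece of the cycle borrow vertices from its neighbours.

Section~\ref{sec:chains} collects the combinatorial properties of closed chains and verifies the examples. Section~\ref{sec:frames} states our main tool, Theorem~\ref{thm:fill}, and derives Theorem~\ref{thm:main} from it. The tool itself is proved in Section~\ref{sec:proof}.

\section{Closed chains and their pockets}\label{sec:chains}

From now on $P$ is a closed chain with no two consecutive joints. A \emph{pattern} of length $n$ is a subpath of a pocket with $n$ edges, traversed in either direction and renumbered $0,\dots,n$, together with the colours of its chords. We write $[i,j]$ for the subpattern from $i$ to $j$. A point $p$ with $0<p<n$ \emph{splits} the pattern if $\chi(i,j)=\chi(0,n)$ whenever $i<p<j$.

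Part~(1) of the next lemma is the decomposition of chains into sums due to Rutschmann and Wettstein~\cite{RW23}. We include a proof for closed chains.

\begin{lem}\label{lem:split}
Consider a pattern of length $n\ge2$.
\begin{enumerate}
\item Some point splits it. Let $p$ be the smallest one.
\item If $p\ge2$, then $\chi(0,p)\ne\chi(0,n)$ and $p$ is a joint. If $p\ge3$, then also $\chi(0,p-1)\ne\chi(0,n)$.
\item If $p\ge2$ and $p+1$ splits the pattern, then $p+1=n-1$ or $p+2$ splits it too.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We first show that if $a<b<c<d$ and $\chi(a,c)=\chi(b,d)$, then $ad$ has this colour too. The chords $ac$ and $bd$ have alternating endpoints in the same simple polygon, so they cross at a point $o$. The cycle crosses no side of the triangle $aod$. If it met the interior of this triangle, one of its two paths from $a$ to $d$ would therefore stay in the triangle. But one path contains $b$, and the other contains a hull vertex outside the pocket. So the whole triangle lies on one side of the cycle.

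Now suppose that no point splits the pattern, and let $\tau$ be the colour other than $\chi(0,n)$. Since $1$ does not split, there is a largest $c$ with $\chi(0,c)=\tau$, and $c<n$. Since $c$ does not split, $\chi(b,d)=\tau$ for some $b<c<d$. Then $\chi(0,d)=\tau$, a contradiction.

(2) If $\chi(0,p)=\chi(0,n)$, a point splitting $[0,p]$ would split $[0,n]$. If $p$ were flat, $p-1$ would split $[0,n]$. Both contradict minimality. Hence $p$ is a joint and $p-1$ is flat, which gives $\chi(0,p-1)=\chi(0,p)$.

(3) The point $p+1$ is flat, so $\chi(p+1,j)=\chi(p,j)=\chi(0,n)$ for $j>p+2$.
\end{proof}

Fix $S$ and a correspondence of hull vertices as in Conjecture~\ref{conj:main}. Suppose that it is extended to a bijection, which we use to label $S$. A triangulation of $S$ is \emph{legal} if it contains the image of the cycle, and each of its other edges that joins two points of one pocket lies on the side of the cycle given by its colour.

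\begin{lem}\label{lem:legal}
A legal triangulation of $S$ is compatible with a triangulation of $P$.
\end{lem}

\begin{proof}
In both sets, a segment that does not cross the cycle and whose endpoints share no pocket lies inside the cycle. So every edge of the triangulation corresponds to a cycle edge of $P$ or to a chord on the same side. Two chords of a simple polygon cross only if their endpoints alternate. Thus the inside of the cycle, and each polygon between a pocket and its hull edge, is triangulated in the same way in $P$ and in $S$.
\end{proof}

For the examples we recall from~\cite{RW23} that a \emph{chain} is an $x$-monotone path of unavoidable edges. The hull edge between its ends makes it a closed chain. The convex and the concave \emph{sum} concatenate two chains so that all chords passing the common point lie above, respectively below, the path. The number of chains with $m$ edges is the large Schr\"oder number $S_{m-1}\in\Theta(m^{-3/2}(3+\sqrt8)^m)$.

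\begin{cor}\label{cor:examples}
A closed chain is universal if each of its pockets is a single edge or is obtained by sums from convex and concave chains with at least two edges. In particular, the families in Table~\ref{tab:families} are universal, and so are $\Omega(n^{-3/2}(2+\sqrt2)^n)$ of the chains with $n$ edges, for even $n$.
\end{cor}

\begin{proof}
Let $x$ be an inner point of a convex or concave summand. The two chords compared in the definition of flatness get their colour from that summand or from the same sum. So $x$ is flat, every edge of such a pocket has a flat endpoint, and Theorem~\ref{thm:main} applies. A one-edge summand at the end of a pocket does no harm, since hull vertices are not joints. Zig-zag chains and their generalizations are of this form, and Koch chains and their twin versions are built from two-edge chains. Finally, replace each edge of a chain with $m=n/2$ edges by one of the two two-edge chains. This gives $2^mS_{m-1}$ different chains of the required form.
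\end{proof}

\section{Frames}\label{sec:frames}

Let $Q$ be a convex polygon. A point \emph{sees} an edge of $Q$ if the line of that edge separates it strictly from the interior of $Q$. A \emph{cap} on an edge $vv'$ is a triangle $vv'd$ whose \emph{apex} $d$ sees $vv'$. We order the points of $Q$ by angle \emph{around} $d$, with $v$ before $v'$. Polygons \emph{overlap} if their interiors meet.

A \emph{row} is a sequence of non-overlapping caps $v_{i-1}v_id_i$, $i=1,\dots,m$, on consecutive edges of $Q$, such that $v_0$ is the first point of $Q$ around $d_1$ and $v_m$ is the last one around $d_m$. The row is \emph{plain} if all apexes coincide. It is \emph{directed} if $v_m$ is last around every apex; equivalently, every apex sees $v_{m-1}v_m$ but not the next edge.

\medskip
\begin{defi}
\rm Let a pattern of length $n$ and a set $X$ of $n+1$ points be given.
\begin{enumerate}
\item In a \emph{closed frame}, $Q=\conv(X)$ has two distinguished vertices $s\ne t$. One boundary path from $s$ to $t$ is coloured inner and the other outer. If $n\ge2$, the path whose colour is not $\chi(0,n)$ carries a row. This row is plain, or it is directed and ends at $t$.
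\item In an \emph{open frame}, $Q=\conv(X\cup\{u\})$ has distinguished vertices $s\in X$ and $u\notin X$. The two boundary paths from $s$ to $u$ are coloured inner and outer. One of them carries a directed row ending at $u$. We call $ud_m$ the \emph{exit}.
\end{enumerate}
The point $s$ is the \emph{start}, the apexes and $u$ are the \emph{viewers}, and the \emph{region} of the frame is the union of $Q$ and the caps.

A \emph{filling} is a labelling of $X$ by $0,\dots,n$ with $s=0$, together with a triangulation of the region, on $X$ and the viewers, that contains the path $0,1,\dots,n$. In a closed frame we require $t=n$. In an open frame we require that $n$ forms a triangle with the exit, and we prolong the path to the midpoint of the exit. The path divides the region into two sides, coloured like the boundary paths. Every other edge $ij$ must lie on the side of colour $\chi(i,j)$, and no edge except the exit may join two viewers.
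\end{defi}
\medskip

We allow $Q$ to be a segment. Two cases will occur repeatedly. A convex polygon with vertices $s$, $t$ and one viewer on the appropriate boundary path is the region of a closed frame with a plain row. A convex polygon with a vertex $s$ and two adjacent viewers is the region of an open frame.

\begin{thm}\label{thm:fill}
Every frame has a filling.
\end{thm}

The proof is given in Section~\ref{sec:proof}. Both there and here we need the following two lemmas. The first one controls the edges at the ends of the path.

\begin{lem}\label{lem:ends}
In a filling with $n\ge1$:
\begin{enumerate}
\item An edge from $s$ or $t$ to a viewer lies on the boundary of the region.
\item If the frame is open, and the point $n$ lies on the path carrying the row or is joined to an apex other than $d_m$, then $n=v_{m-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Otherwise the edge divides the region into two parts, both of which the path must visit. But the path cannot pass from one part to the other.

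(2) Suppose $n\ne v_{m-1}$. The triangle on the exit does not contain $v_{m-1}$, so its side $nd_m$ crosses $v_{m-1}u$. This side, together with the edge to the other apex if there is one, cuts off a part of the region that contains $v_{m-1}$ but not $s$. The path cannot reach that part.
\end{proof}

The second lemma produces rows.

\begin{lem}\label{lem:row}
Let $C$ be a convex polygon and $\gamma$ a boundary path of $C$ from $x'$ to $x$. Let $\Pi$ be a polygon outside $C$ that borders $C$ along $\gamma$, and let $y$ be the neighbour of $x$ on $\Pi$ that is not on $\gamma$. Suppose that either
\begin{itemize}
\item[(i)] $t=x$, or
\item[(ii)] the edge $xt$ following $\gamma$ carries a cap, with apex $d$, that does not overlap $\Pi$. Here $\gamma$ may be a single point and $\Pi$ empty.
\end{itemize}
Suppose also that neither $d$ nor any point of $\Pi$ sees the edge before $x'$, and that neither $d$ nor $y$ sees the edge after $t$. Then $C$ has a row between $x'$ and $t$ that is plain, or is directed and ends at $t$. It consists of caps in $\Pi$ on edges of $\gamma$, all with the same vertex $z$ of $\Pi$ as apex, or of the given cap, or of both.
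\end{lem}

\begin{proof}
If in case (ii) $d$ does not see the edge before $x$, its cap is a plain row. So we may assume that $\gamma$ has a last edge and that $y$ sees it. In case (i) this holds because $y$ does not see the next edge, and in case (ii) because $xy$ lies between that last edge and $xd$.

Move a point $y^*$ from $x$ to $y$, and consider the union of the triangles spanned by $y^*$ and the edges of $\gamma$ that it sees. This growing set is bounded by $xy^*$, a part of $\gamma$ and a segment tangent to $C$. It stays in $\Pi$ at least until the tangent segment first reaches a vertex $z\notin\gamma$ of $\Pi$, which happens at $y$ at the latest. Hence the caps spanned by $z$ and the edges of $\gamma$ that it sees lie in $\Pi$.

Since $z\in\conv(C\cup\{y\})$, it sees neither the edge before $x'$ nor the edge after $t$. If it sees only edges of $\gamma$, its caps form a plain row. Otherwise we are in case (ii) and $z$ sees $xt$. Then its caps, followed by the given one, form a directed row.
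\end{proof}

We record one consequence. Suppose that $z$ belongs to a convex polygon $C'$ that overlaps neither $C$ nor the caps and shares with $C$ an endpoint $q$ of $\gamma$. A line through $q$ separates $C$ from $C'$, so $z$ sees an edge of $C$ at $q$. Therefore
\begin{equation}\label{eq:hook}
\text{$qz$ is a side of a cap and an edge of $C'$.}
\end{equation}

It remains to distribute the points of $S$ among the pockets. A \emph{block} consists of consecutive hull vertices $q_0,\dots,q_m$ of $S$ and as many interior points of $S$ as the corresponding $m$ pockets require. The whole set is a block with $q_m=q_0$. The next lemma is a version of Bui's three-way partition~\cite{Bui25}, with a different proof.

\begin{lem}\label{lem:three}
Every block with $m\ge2$ can be divided, for some $2\le j\le m$, into blocks $L$, $M$ and $R$ on $q_0,\dots,q_{j-1}$, on $q_{j-1},q_j$, and on $q_j,\dots,q_m$, where $R$ is absent if $j=m$. Their convex hulls meet only in common hull vertices of $S$. If $R$ is present, it is separated from $L$ by a line through $q_0$ that crosses $q_{j-1}q_j$.
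\end{lem}

\begin{proof}
Let $k_i$ be the number of interior points required by the first $i$ pockets, and let $c_i$ be the number of points of the block inside the polygon $q_0\cdots q_i$, so that $c_1=0$. Take the least $j$ with $2\le j<m$ and $c_j\ge k_j$; for the whole set it exists. If there is none, rotate a line about $q_{m-1}$ from $q_0$ towards $q_m$ until it cuts off $k_{m-1}$ interior points.

Otherwise $c_{j-1}\le k_{j-1}$. Assign the points inside the triangle $q_0q_{j-1}q_j$ to its sides $q_0q_{j-1}$, $q_{j-1}q_j$ and $q_jq_0$, in the numbers $k_{j-1}-c_{j-1}$, $k_j-k_{j-1}$ and $c_j-k_j$. Do so minimizing the product of the distances from the points to the lines of their sides. The ratio of the distances to two sides is monotone in the angle at their common vertex. So, by exchanging two points, we see that any two classes are separated by a line through that vertex. Now add the points beyond $q_0q_{j-1}$ to the first class and those beyond $q_0q_j$ to the third.
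\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:main}:\quad}
We show by induction that the convex hull of every block with $m\ge2$ has a triangulation that contains its $m$ pockets and is legal for them. By Lemma~\ref{lem:legal} this suffices.

Divide the block by Lemma~\ref{lem:three}, and apply induction to the parts with at least two pockets. A part with one pocket and no interior point is just a hull edge. Call the remaining parts \emph{cells}. The hull edge of a cell is its outer path, so a cell becomes a closed frame once it has a suitable row on its other path.

Lemma~\ref{lem:row} provides this row in two situations, with $\Pi$ the untriangulated area next to the cell. Case (i) applies if the cell touches the other pieces only at its two hull vertices. Case (ii) applies if, in addition, the cell is \emph{hooked}: one of its edges at a hull vertex lies on the boundary of a filled region. The triangle of that filling on this edge then serves as the given cap. The visibility assumptions hold because the edges in question lie on the hull of the block. By~(\ref{eq:hook}), filling a cell either does not affect an unfilled cell sharing a hull vertex with it, or hooks it.

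Hence, by Theorem~\ref{thm:fill}, we can fill a single cell, or two cells with a common hull vertex. Two cases remain.

If the cells are $L$ and $R$, and they are disjoint, take a separating line through points $l\in L$ and $r\in R$. Then $\conv(L\cup\{r\})$ and $\conv(R\cup\{l\})$ are non-overlapping closed frames, and we fill both.

If $L$, $M$ and $R$ are all cells, the line separating $L$ from $R$ crosses the inner path of $M$ exactly once. By symmetry we may assume that the neighbour $z$ of $q_j$ on that path lies on the side of $R$. Then $\conv(R\cup\{z\})$ is separated from $L$ by this line and from $M$ by the line $q_jz$. We fill it, which hooks $M$. Then we fill $M$, and finally $L$.

Triangulate what is left arbitrarily. No edge added in this step joins two points of one part, since it would lie in the hull of that part. By Lemma~\ref{lem:ends}(1), an edge at a viewer joins points with no common pocket, or it lies in the hull of a neighbouring part and is governed by the triangulation of that part. So the triangulation is legal.
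\qed

\section{Proof of Theorem~\ref{thm:fill}}\label{sec:proof}

We use induction on $n$, and prove along the way that open frames have fillings with the following extra property:
\begin{itemize}
\item[(E)] Suppose that $n=1$, or that $n\ge2$ and $n-1$ is flat. If the point $n$ is $v_{m-1}$, then $n-1$, $n$ and $u$ form a triangle of the filling.
\end{itemize}

A closed frame with $n=1$ is a segment, and an open frame with $n=0$ is a triangle. Consider an open frame with $X=\{s,x\}$. If $x$ lies on the path carrying the row, we keep $Q$ and the caps as triangles. Otherwise the region is a convex quadrilateral $sxud_1$, and we draw $xd_1$. Property (E) holds in both cases.

Now let $n\ge2$, and let $p$ be the smallest splitting point. We call the side of colour $\chi(0,n)$ the \emph{bottom} and the other one the \emph{top}. Thus
\begin{equation}\label{eq:span}
\text{every edge $ij$ with $i<p<j$ may be used at the bottom.}
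\end{equation}
By Lemma~\ref{lem:split}(2), closed frames for $[0,p]$ and $[0,p-1]$ need their rows, if any, at the bottom. Caps that a construction does not mention are kept as triangles. \emph{Around $s$}, the other points of $Q$ are ordered starting from the top path.

We treat closed frames with a single splitting point first.

\begin{prop}\label{prop:one}
A closed frame has a filling if $p$ is its only splitting point.
\end{prop}

\begin{proof}
Lemma~\ref{lem:split}(2) applies to the reversed pattern too, so $[p,n]$ and $[p+1,n]$ also need their rows at the bottom.

\emph{Case 1: A line through an inner vertex $v$ of the top path has $p$ points of $X$, including $s$, on one side, and $n-p$ points, including $t$, on the other.} Let $A$ and $B$ be the two sets, with $v$ added to both, and give $v$ the label $p$. Let $\Pi$ be the part of $Q$ between their hulls.

If $p\ge2$, Lemma~\ref{lem:row}(i) at $v$ makes $A$ a closed frame for $[0,p]$, which we fill. By~(\ref{eq:hook}), the bottom edge of $\conv(B)$ at $v$ now carries a triangle of this filling. If $n-p\ge2$, we use that triangle as the cap in Lemma~\ref{lem:row}(ii), or use part (i) if $p=1$, and fill $B$ with $[p,n]$ reversed. Then we triangulate the remainder of $\Pi$. All edges not governed by the two fillings join $A\setminus\{v\}$ to $B\setminus\{v\}$, so~(\ref{eq:span}) applies.

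\emph{Case 2: The top path has an inner vertex.} Let $w$ be the $p$-th point around $s$. If $w$ is an inner vertex of the top path, we are in Case~1. The same is true if $w$ comes after the last inner vertex $v$, as we see by rotating a line about $v$ from $s$ to $t$. So assume that the line $sw$ crosses a top edge $ab$ with $a\ne s$ and $b\ne t$. A slight rotation about $w$ gives a line $\ell$ with $p$ points, including $s$ and $a$, on one side, and $n-p$ points on the other.

Add $w$ to both sets and triangulate the polygon bounded by $ab$ and their two hulls. Let $abc$ be the triangle on $ab$. The situation is symmetric, so we may assume that $c$ belongs to the set $A$ that contains $a$ and $w$. Then $ac$ is an edge of $\conv(A)$. Put $B=X\setminus A$.

Roll $\ell$ around $\conv(A)$ so that the point of contact moves from $w$ towards $a$. If it reaches $a$ before the line meets $B$, we are in Case~1. Otherwise we obtain a separating line through points $l\in A\setminus\{a\}$ and $z\in B$. Only the half-line pointing away from $ab$ advances towards $B$, so $z$ does not see $ac$. The segment $bl$ does not cross $ac$, so it does not enter the triangle $abc$.

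Hence $abc$, $\conv(A\cup\{z\})$ and $\conv(B\cup\{l\})$ do not overlap. Fill the last two with $[0,p]$ from $s$ to $a$ and with $[p+1,n]$ from $b$ to $t$, and triangulate the remainder. By Lemma~\ref{lem:ends}(1), the only neighbour of $a=p$ in $B$ is $b=p+1$, and~(\ref{eq:span}) covers the other edges between $A$ and $B$.

\emph{Case 3: The top path is the edge $st$.} Let $u$ be the apex of its cap. The region is convex. If $p=n-1$, regard it as an open frame for $[0,p]$ with exit $ut$; any filling of it will do. The case $p=1$ is symmetric.

Otherwise, let $A$ consist of the first $p+1$ points of $X$ around $u$, let $w$ be the last of them, and put $B=X\setminus A$. Triangulate the polygon $\Pi$, possibly empty, between $Q_A=\conv(A\cup\{u\})$ and $Q_B=\conv(B\cup\{w,u\})$. No diagonal of $\Pi$ ends at $w$. We now make at most three fillings.

First, fill $Q_B$ as an open frame with start $t$, exit $uw$ and pattern $[p+1,n]$ reversed. Let $y$ be the point labelled $p+1$.

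Second, consider the triangles of $\Pi$ on edges of $Q_A$, followed by $wuy$. Their apexes lie in $B$, so they see $wu$ and no edge of $Q_A$ on the boundary of the region. These triangles therefore form a directed row, and $Q_A$ is an open frame for $[0,p]$ with exit $uy$. Fill it. If $w$ does not receive the label $p$, then by Lemma~\ref{lem:ends}(2) the only neighbour of $p$ in $B$ is $y$, and we are done by~(\ref{eq:span}).

Third, suppose that $w$ receives the label $p$. Since $p$ is a joint, $p-1$ is flat. By (E), the point $x$ labelled $p-1$ forms a triangle with $w$ and $u$. Discard the first filling. The current triangles outside $Q_B$ on its edges, ending with $wux$, have their apexes in $A\setminus\{w\}$ and form a directed row as before. Fill $Q_B$ as an open frame on $B\cup\{w\}$ with start $t$, exit $ux$ and pattern $[p,n]$ reversed.

If $w$ again receives the label $p$, the two fillings agree at $w$, and each edge at $w$ is governed by one of them. Otherwise $w$ receives a label greater than $p$, and its edges to $A\setminus\{w\}$ all lie at the bottom. By Lemma~\ref{lem:ends}(2), the only neighbour of the new point $p$ in $A\setminus\{w\}$ is then $x$. In both cases~(\ref{eq:span}) covers the remaining edges.
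\end{proof}

In all other frames we cut off an initial part of the pattern. The next lemma shows what then happens to the row.

\begin{lem}\label{lem:caps}
Consider a row on $Q$ and a point $x\in Q$.
\begin{enumerate}
\item If $x$ precedes $v_{i-1}$ around $d_i$, then $v_{i-1}$ lies in the triangle $d_ixv_i$. If $x$ follows $v_i$, then $v_i$ lies in the triangle $d_ixv_{i-1}$.
\item If $x$ follows $v_i$ around $d_i$, then it also does so around $d_{i+1}$. Moreover, $d_{i+1}$ lies on the line $d_iv_i$ or on the same side of it as $x$.
\item Let the row be directed. Let $B\subset Q$ be a finite set of at least two points that contains $v_i,\dots,v_m$ and no point preceding $v_{i-1}$ around $d_i$. Let $c$ be its first point around $d_i$. Then the caps with apex $d_i$ on the edges of $\conv(B)$ from $c$ to $v_i$, followed by the old caps after $v_i$, form a directed row inside the old region.
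\end{enumerate}
\end{lem}

\begin{proof}
(1) The segment $xv_i$ meets the ray from $d_i$ through $v_{i-1}$ in a point of $Q$, hence not before $v_{i-1}$. The second claim is symmetric.

(2) Turn about $v_i$ from $d_i$ through its cap, $Q$ and the next cap to $d_{i+1}$. The total angle is at most $2\pi$, and $x$ is passed after more than $\pi$.

(3) The segment $d_ic$ meets $v_{i-1}v_i$, so the new caps lie in the old region. If $c=v_i$, then $c$ is first around $d_{i+1}$ by part (2). The point $v_m$ remains last around every apex.
\end{proof}

The frames not covered by Proposition~\ref{prop:one} are of two types.
\begin{itemize}
\item \emph{Type I.} The top path carries a directed row ending at $f$, where $f=t$ or $f=u$.
\item \emph{Type II.} The only top viewer $u$ is a vertex of the convex polygon $Q=\conv(X\cup\{u\})$. This covers open frames with the row at the bottom. It also covers closed frames with a plain row, for which we call the apex $u$ and absorb the caps into $Q$.
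\end{itemize}
In Type~II, order $X$ around $u$, starting from the top path that leads from $s$ to $u$. Let $\rho(x)$ be the number of points before $x$. If the frame is closed, then $\rho(s)<\rho(t)$, and we may assume that
\begin{equation}\label{eq:rank}
\rho(t)\ge p+2\qquad\text{or}\qquad p=1\le\rho(s).
\end{equation}
Indeed, let $p'>p$ be the largest splitting point. If the first inequality fails both for the frame and for its reversal, then $p'-1\le\rho(s)<\rho(t)\le p+1$. So $\rho(s)=p$ and $\rho(t)=p'=p+1$. By Lemma~\ref{lem:split}(3), $p=1$ or $p'=n-1$, and the second alternative holds in one of the two directions.

\begin{lem}\label{lem:line}
Let $p\ge2$. There is a line $\ell$ through a point $w\in X\setminus\{s\}$ with the following properties. One of its closed half-planes, the \emph{near} one, contains exactly $p+1$ points of $X$, has $s$ in its interior, and does not contain $t$.
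\begin{enumerate}
\item In Type~I, $f$ is not in the near half-plane. If the edge $vv'$ on which the top path leaves that half-plane has a cap, its apex is on $\ell$ or on the far side, and it is on $\ell$ if $v=s$. If $vv'$ has no cap, then $v\ne s$.
\item In Type~II, either $u\in\ell$, or $u$ is on the far side and the top path leaves the near half-plane on an edge $vv'$ with $v\ne s$. If the edge on which the bottom path reaches $\ell$ or leaves the near half-plane has a cap, its apex is on the far side.
\end{enumerate}
\end{lem}

\begin{proof}
Let $w_0$ be the $p$-th point of $X$ around $s$. Let $\ell_0$ be the line $sw_0$, turned slightly about $w_0$ so that $s$ is on the same side as the points preceding $w_0$.

(2) If $\rho(s)<p$, take the line through $u$ and the point $w$ with $\rho(w)=p$. It has $t$ on the far side by~(\ref{eq:rank}). If $\rho(s)\ge p$, then $w_0$ precedes $u$ around $s$, and we take $\ell_0$. Every apex of a bottom row follows all points of $Q$ around $u$. The apex of a cap at $s$ also follows them around $s$. In both cases the total angle is less than $\pi$, which gives the last claim.

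(1) The line $\ell_0$ works unless $w_0$ does not precede $f$ around $s$, or the top path leaves its near half-plane on an edge $v_{e-1}v_e$ whose apex $d_e$ is near. Assume that one of these happens.

Let $c_i$ be the number of points of $X$ that come no later than $v_i$ around $d_i$, so that $c_m=n+1$. Take the least $i$ with $c_i\ge p+1$. In the second situation $i\le e$, since by Lemma~\ref{lem:caps}(1) no near point follows $v_e$ around $d_e$. By Lemma~\ref{lem:caps}(2), at most $p$ points come no later than $v_{i-1}$ around $d_i$. Hence the line $\ell$ through $d_i$ and the $(p+1)$-st point $w$ around it meets the edge $v_{i-1}v_i$ in a point $o\ne v_{i-1}$. It has $f$ on the far side because the row is directed.

We claim that $s$ precedes $w$ around $d_i$. If not, all near points other than $s$ come no later than $o$ around $s$, and at least $p$ of them come strictly before it. So $w_0$ precedes $o$. This excludes the first situation, and in the second it forces $e=i$. But then $d_i$ lies on the same side of the line $so$ as $v_{i-1}$. This means that $s$ lies on the same side of $\ell$ as $v_{i-1}$, a contradiction.

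If $w\ne v_i$, the top path leaves on $v_{i-1}v_i$, whose apex is on $\ell$. If $w=v_i$, it leaves on the next edge, and Lemma~\ref{lem:caps}(2) applies.
\end{proof}

\begin{prop}\label{prop:cut}
Every frame of Type~I or~II has a filling. If the frame is open, the filling can be chosen to satisfy {\rm (E)}.
\end{prop}

\begin{proof}
For $p\ge2$ take $\ell$ and $w$ from Lemma~\ref{lem:line}. For $p=1$ take a line that separates $s$ from the other points of $X$, from $u$, and from the apex of the cap at $s$ if there is one. Let $A$ be the near part of $X$, and put $B=X\setminus A$.

Let $vv'$ be the first top edge with $v'\notin A$. Let $d$ be the apex of its cap in Type~I, and let $d=u$ in Type~II if $v'=u$. Otherwise $d$ is undefined, and triangles containing $d$ are to be ignored below. Let $b$ be the first point of $B$ around $d$, or $b=v'$ if $d$ is undefined. The point $b$ does not precede $v$, by Lemma~\ref{lem:caps}(1) in Type~I and trivially in Type~II. So the triangle $vdb$ lies in the region. Also $b\ne t$, by directedness or by~(\ref{eq:rank}).

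For $B'=B$ or $B'=B\cup\{w\}$, let $\Omega(B')$ be the convex hull of $B'$ and $u$ (if present), together with the remaining part of the row. If the row is cut, we shorten it by Lemma~\ref{lem:caps}(3). That lemma applies by Lemmas~\ref{lem:caps}(1) and~\ref{lem:line}, and the new caps lie on the far side of $\ell$.

Each case below chooses one of these regions as the \emph{rest}, with a start and with pattern $[p,n]$ or, only if $p\ge2$, $[p+1,n]$. If the frame is open, the rest is an open frame with the same exit. If it is closed, there is a second splitting point. By Lemma~\ref{lem:split}(3), the new pattern then has length one or again needs its row at the top, so the rest is a closed frame. We fill the rest by induction.

\emph{Case 1: $p=1$.} Draw $sb$ and the triangle $sbd$. The rest is $\Omega(B)$, with start $b=1$.

\emph{Case 2: $p\ge2$, and either $v=s$ in Type~I or $u\in\ell$ in Type~II.} Here $\ell$ passes through $d$, and $b$ is the successor of $w$ around $d$. The convex polygon $Q'=\conv(A\cup\{d,b\})$ lies in the region. Fill it as an open frame for $[0,p]$ with exit $db$.

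If the point $p$ is not on the bottom path of $Q'$, the rest is $\Omega(B)$, with start $b=p+1$. Otherwise $p=w$ by Lemma~\ref{lem:ends}(2), and $wdb$ is the only triangle at $b$. We then delete this triangle and take the rest $\Omega(B\cup\{w\})$, with start $w$. The two pieces are separated by the line $db$ or $dw$, respectively.

\emph{Case 3: All other situations.} Here $v\ne s$. If $d$ is undefined, put $a=v$. Otherwise the ray from $b$ through $d$ misses $\conv(A)$. Turn it about $b$ towards $v$ until it meets a point $a\in A$. This point lies in the triangle $vdb$. Draw the triangles spanned by $d$ and the edges of $\conv(A)$ from $v$ to $a$.

In either case the line $ab$ supports $\conv(A)$, and $a$ is not on the bottom path of $Q$. We will apply Lemma~\ref{lem:row} with $t=a$, with $x'$ the last vertex of the near piece on the bottom path, and with $\Pi$ the gap between the near piece and the rest. Its assumptions hold for the following reasons. The points playing the roles of $y$ and of the given apex lie on the line $ab$ or below it, on the side of the gap, so they do not see the top edge at $a$. The edge before $x'$ is an edge of $Q$. Finally, the gap lies in $Q$, except that in Type~II it may extend into a cap at $s$, whose apex does not see that edge.

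Let $aa'$ be the edge of $\conv(A)$ at $a$ that $b$ sees. Let $K$ be the convex hull of $B$, $u$, $d$ and the apex on the bottom edge cut by $\ell$, as far as these exist. It lies in the far half-plane, and meets the segment $ab$ only in its vertex $b$.

\begin{enumerate}
\item[(a)] If $a=w$, the rest is $\Omega(B\cup\{w\})$, with start $w=p$. Apply Lemma~\ref{lem:row}(i) and fill $A$ with $[0,p]$.

\item[(b)] If $a\ne w$ and the triangle $aba'$ does not overlap $K$, draw $abd$ and $aba'$. The rest is $\Omega(B)$, with start $b=p+1$. Apply Lemma~\ref{lem:row}(ii) to the cap $aba'$ and fill $A$ with $[0,p]$.

\item[(c)] Otherwise, the edge $bb'$ of $K$ facing $A$ enters the triangle $aba'$. It cannot cross $aa'$, so $b'$ lies inside the triangle and belongs to $B$. The segment $bw$ cannot cross $aa'$ either, so it does not enter the triangle. Hence adding $w$ to $B$ leaves the edge $bb'$ in place, and $b$ is still the first point of the far piece at the top. Draw $abd$ and $abb'$. The rest is $\Omega(B\cup\{w\})$, with start $b=p$. Fill $A\setminus\{w\}$ with $[0,p-1]$ from $s$ to $a$, using Lemma~\ref{lem:row}(i) if $p\ge3$.
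\end{enumerate}

In every case we finish by triangulating the remaining gap, which lies at the bottom. Consider an edge between two points of $X$ that is not on the path and is not governed by either filling. It lies in the gap, on its boundary, or at a bottom viewer of the first filling. So it joins the first piece to the rest.

Such an edge is not incident to the point $p$. If $p$ belongs to both pieces, any edge from $p$ to a point of $X$ lies in the hull of one of them and is governed by its filling. In Case~1 and Case~3(c), the only neighbour of $p$ in the first piece is $p-1$. In the first alternative of Case~2 and in Case~3(b), its only neighbour in the rest is $p+1$, by Lemma~\ref{lem:ends}. Thus~(\ref{eq:span}) applies. The boundary of the gap contains at most one viewer of the frame, so no new edge joins two viewers. We have a filling.

Finally, let the frame be open and $n-1$ flat. By Lemma~\ref{lem:split}(2), $p=1$ or $p\le n-2$, so the pattern of the rest has positive length. If the point $n$ is the neighbour of $u$ on the path carrying the row, the same is true in the rest. So (E) is inherited from the filling of the rest.
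\end{proof}

Propositions~\ref{prop:one} and~\ref{prop:cut} use fillings only for patterns shorter than $n$. This completes the induction, and with it the proofs of Theorems~\ref{thm:fill} and~\ref{thm:main}.

\end{document}
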